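# A short proof of the Tracy–Widom limit theorem for shifted Schur measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tracy and Widom proved that the largest part of a strict partition drawn from the α-specialized shifted Schur measure has the limit law $F_2$. We give a short, complete proof, valid for every aspect ratio. The symmetrization formula for Schur $Q$-functions and the Cauchy identity express each factorial moment of the number of large parts as a contour integral of an explicit product. On suitable circles the integrand has a global Gaussian bound, and dominated convergence finishes the proof. No Pfaffians, fermions or operator theory are used.

## 1. Introduction

### The theorem

A strict partition is a sequence of integers $\lambda=(\lambda_1>\dots>\lambda_\ell>0)$, of length $\ell=\ell(\lambda)\ge0$. Let $Q_\lambda$ be the Schur $Q$-function and put $P_\lambda=2^{-\ell(\lambda)}Q_\lambda$. For $x\in(0,1)^m$ and $y\in(0,1)^n$, the *shifted Schur measure* is

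$$
\mathbb P(\lambda)=\frac{Q_\lambda(x)P_\lambda(y)}{Z(x,y)},\qquad Z(x,y)=\prod_{p\in x}\prod_{q\in y}\frac{1+pq}{1-pq}.
$$

In the *α-specialization*, all $m+n$ variables equal $\alpha\in(0,1)$. Put $\tau=m/n$.

To state the constants, let $\phi_0(t)=\log\frac{1+t}{1-t}$ and $\phi_{j+1}(t)=t\phi_j'(t)$, so that

$$
\phi_1(t)=\frac{2t}{1-t^2},\qquad \phi_2(t)=\frac{2t(1+t^2)}{(1-t^2)^2},\qquad \phi_3(t)=\frac{2t(1+6t^2+t^4)}{(1-t^2)^3}.
$$

The function $a\mapsto\tau\phi_2(a)-\phi_2(\alpha^2/a)$ increases from $-\infty$ to $\infty$ on $(\alpha^2,1)$. So there is a unique pair $a,b\in(0,1)$ with

$$
ab=\alpha^2,\qquad \tau\phi_2(a)=\phi_2(b). \tag{1}
$$

Set

$$
c_1=\tau\phi_1(a)+\phi_1(b),\qquad c_2=\Big(\frac{\tau\phi_3(a)+\phi_3(b)}2\Big)^{1/3}. \tag{2}
$$

**Theorem.** *Fix $0<\alpha<1$ and $\tau>0$. Under the α-specialization, as $m,n\to\infty$ with $m/n=\tau$,*

$$
\mathbb P\Big(\frac{\lambda_1-c_1n}{c_2n^{1/3}}<s\Big)\longrightarrow F_2(s)\qquad\text{for every } s\in\mathbb R,
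$$

*where $F_2$ is the GUE Tracy–Widom distribution function.*

These are the constants of [TW2], whose saddle point is $z_0=a/\alpha$. For $\tau=1$ we have $a=b=\alpha$, so $c_1=4\alpha/(1-\alpha^2)$ and $c_2=(2\alpha(1+6\alpha^2+\alpha^4))^{1/3}/(1-\alpha^2)$.

### Previous proofs

Tracy and Widom [TW2] proved the theorem for $\alpha^2<\tau<\alpha^{-2}$, as an analogue of Johansson's theorem [J] for the Schur measure. They use the Ishikawa–Wakayama Pfaffian summation formula to write $\mathbb P(\lambda_1\le h)^2$ as a determinant. They then invert a block operator, using Toeplitz–Hankel identities and a rank-four correction, and estimate the resulting pieces in trace norm by steepest descent.

The simplest and strongest earlier treatment that I know is Matsumoto's [M1, Theorems 3.1 and 4.6]. It covers all $\tau>0$ and the joint law of the largest parts. It has four stages:

1. Vertex operators on an exterior algebra give Pfaffian formulas for the correlation functions.
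2. The three kinds of kernel entry are analyzed asymptotically. For this, [M1] refers to the steepest descent analysis in [TW2, §6.4].
3. After a conjugation, two blocks vanish in the limit and the Pfaffian becomes a determinant.
4. Convergence of correlation functions is upgraded to convergence of the largest parts. For this, [M1] refers to [BOO].

The Pfaffian formula also has a linear-algebraic proof [M2], and it was generalized in [V] and rederived in [WL]. Aida and Kimura [AK] recently followed the same Pfaffian route to obtain multicritical edge limits for other specializations.

### What is new

The theorem is known; the contribution is the proof. It rests on two observations.

* **The exact formula needs no machinery (§3).** The symmetrization formula lets us split $k$ chosen parts off $Q_\lambda$. By antisymmetry, the remaining parts can be summed without any constraint, and that sum is the Cauchy identity. This gives the factorial moments as integrals over circles in the right half-plane.
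* **One explicit inequality replaces the steepest descent curves (§4).** On the circles where $|z+a|/|z-a|$ is constant, a single differentiation gives a Gaussian bound on the whole contour, for every $\tau$. No contour is cut into pieces or moved across a pole.

Each factorial moment then converges by dominated convergence (§5). The Bonferroni inequalities remove any need for estimates uniform in the order of the moment. No result of [TW2] or [M1], and no other limit theorem for partitions, is used. Matsumoto's joint limit law follows in a few more lines (§6).

Some ingredients are familiar. Turning finite sums over variables into contour integrals is standard for Macdonald processes [BC], and Aggarwal [A] used it, with difference operators, to obtain the correlation functions of Schur processes. Proposition 1 below is a summed, product form of the correlation functions that Matsumoto writes as Pfaffians, so its novelty lies in the derivation and the contours. The cubic expansion at a double critical point is the usual one, as in [TW2].

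## 2. Classical facts used

We use two textbook facts about $Q$-functions.

**Symmetrization** ([Mac, III (2.2)] at $t=-1$; see also [Mac, III.8]). If the entries of $x$ are distinct and $r=(r_1,\dots,r_\ell)$ is a strict partition, then

$$
Q_r(x)=\sum_\xi W_x(\xi)\,\xi^r,\qquad
W_x(\xi)=2^\ell\prod_{i<j}\frac{\xi_i+\xi_j}{\xi_i-\xi_j}\ \prod_{i=1}^{\ell}\prod_{p\in x\setminus\xi}\frac{\xi_i+p}{\xi_i-p}. \tag{3}
$$

Here $\xi$ runs over ordered $\ell$-tuples of distinct entries of $x$, and $\xi^r=\xi_1^{r_1}\cdots\xi_\ell^{r_\ell}$. In particular $Q_\varnothing=1$, and $Q_r(x)=0$ if $x$ has fewer than $\ell$ entries. The function $Q_r$ is a homogeneous polynomial of degree $\sum r_i$ with nonnegative coefficients.

**The Cauchy identity** ([Mac, III (8.13)]). This says that $\mathbb P$ has total mass one:

$$
\sum_{\mu\ \mathrm{strict}}2^{-\ell(\mu)}Q_\mu(x)Q_\mu(y)=Z(x,y). \tag{4}
$$

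We also recall the definition of $F_2$ [TW1]. Let $\Gamma$ be the line $1+\mathrm i\mathbb R$, oriented upward. Since $\operatorname{Ai}(t)=\int_\Gamma e^{u^3/3-tu}\frac{du}{2\pi\mathrm i}$, the Airy kernel is

$$
K(t,t')=\int_0^\infty \operatorname{Ai}(t+r)\operatorname{Ai}(t'+r)\,dr
=\int_{\Gamma^2}\frac{e^{u^3/3-tu+v^3/3-t'v}}{u+v}\,\frac{du\,dv}{(2\pi\mathrm i)^2}. \tag{5}
$$

Put

$$
I_k(s_1,\dots,s_k)=\int_{t_1>s_1,\dots,t_k>s_k}\det[K(t_i,t_j)]_{i,j=1}^k\,dt_1\cdots dt_k .
$$

Then

$$
F_2(s)=1+\sum_{k\ge1}\frac{(-1)^k}{k!}I_k(s,\dots,s). \tag{6}
$$

The series converges, because $K$ is positive semidefinite and hence

$$
0\le I_k(s,\dots,s)\le\Big(\int_s^\infty K(t,t)\,dt\Big)^k. \tag{7}
$$

## 3. The factorial moments

For integers $h_1,\dots,h_k\ge0$, let $M_k(h_1,\dots,h_k)$ be the expected number of ordered $k$-tuples $(r_1,\dots,r_k)$ of distinct parts of $\lambda$ with $r_i>h_i$ for all $i$. Define

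$$
f_h(z)=z^h\prod_{p\in x}\frac{z+p}{z-p}\prod_{q\in y}\frac{1-qz}{1+qz},\qquad
g_h(w)=w^h\prod_{q\in y}\frac{w+q}{w-q}\prod_{p\in x}\frac{1-pw}{1+pw},
$$

and, for $k$-tuples $z$ and $w$,

$$
D(z,w)=2^{-k}\prod_{i<j}\frac{(z_j-z_i)(w_j-w_i)}{(z_j+z_i)(w_j+w_i)}\ \prod_{i,j}\frac{1+z_iw_j}{1-z_iw_j}.
$$

Let $U$ be the half-disc $\{|z|<1,\ \operatorname{Re}z>0\}$. Note that $D$ is holomorphic on $U^{2k}$.

**Proposition 1.** *Let $x\in(0,1)^m$ and $y\in(0,1)^n$. Let $C,C'\subset U$ be positively oriented circles enclosing all entries of $x$ and of $y$, respectively. Then*

$$
M_k(h_1,\dots,h_k)=\oint_{C^k}\oint_{C'^k}D(z,w)\prod_{i=1}^k\frac{f_{h_i}(z_i)\,g_{h_i}(w_i)}{1-z_iw_i}\,\frac{dz_i\,dw_i}{(2\pi\mathrm i)^2}. \tag{8}
$$

*Proof.* Both sides are continuous in $(x,y)$. For the left side, this holds because $ZM_k$ is a power series dominated termwise by $m^kZ$. So we may assume that $x$ has distinct entries, and likewise $y$.

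Use (3) to define $Q_r$ for every finite sequence $r$ of positive integers. Since $W_x(\xi)$ is antisymmetric in $\xi$, the function $Q_r$ is antisymmetric in $r$. Thus $Q_r(x)Q_r(y)$ is symmetric in $r$, and it vanishes if $r$ has a repeated entry.

Fix $r=(r_1,\dots,r_k)$, and write $r\subset\lambda$ for the event that $r_1,\dots,r_k$ are distinct parts of $\lambda$. By the previous paragraph,

$$
\mathbb P(r\subset\lambda)=\frac1{Z(x,y)}\sum_{\mu}2^{-k-\ell(\mu)}\,Q_{(r,\mu)}(x)\,Q_{(r,\mu)}(y).
$$

The sum may be taken over *all* strict partitions $\mu$, since those that share an entry with $r$ contribute zero.

It is immediate from (3) that $W_x(\xi,\xi')=W_x(\xi)\,W_{x\setminus\xi}(\xi')$. Therefore

$$
Q_{(r,\mu)}(x)=\sum_\xi W_x(\xi)\,\xi^r\,Q_\mu(x\setminus\xi),
$$

where $\xi$ runs over $k$-tuples of distinct entries of $x$. Expand $Q_{(r,\mu)}(y)$ in the same way, with $k$-tuples $\eta$. By (4), the sum over $\mu$ is then

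$$
Z(x\setminus\xi,\,y\setminus\eta)=\frac{Z(x,y)\,Z(\xi,\eta)}{Z(\xi,y)\,Z(x,\eta)}.
$$

Summing the geometric series over $r_i>h_i$ gives the finite sum

$$
M_k(h_1,\dots,h_k)=2^{-k}\sum_{\xi,\eta}W_x(\xi)\,W_y(\eta)\,\frac{Z(\xi,\eta)}{Z(\xi,y)\,Z(x,\eta)}\prod_{i=1}^k\frac{(\xi_i\eta_i)^{h_i+1}}{1-\xi_i\eta_i}. \tag{9}
$$

Finally, for every $G$ holomorphic on $U^k$,

$$
\sum_\xi W_x(\xi)\,G(\xi)=\oint_{C^k}G(z)\prod_{i<j}\frac{z_j-z_i}{z_j+z_i}\ \prod_{j=1}^k\Big(\prod_{p\in x}\frac{z_j+p}{z_j-p}\Big)\frac{dz_j}{2\pi\mathrm i\,z_j}. \tag{10}
$$

Indeed, the only poles inside $C$ are at entries of $x$. The residue at $(z_1,\dots,z_k)=(\xi_1,\dots,\xi_k)$ is

$$
2^k\,G(\xi)\prod_{i<j}\frac{\xi_j-\xi_i}{\xi_j+\xi_i}\ \prod_{j=1}^k\ \prod_{p\in x,\ p\ne\xi_j}\frac{\xi_j+p}{\xi_j-p}.
$$

It vanishes if two of the $\xi_j$ coincide. Otherwise the first product cancels the factors with $p=\xi_i$, $i<j$, leaving $W_x(\xi)G(\xi)$.

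Applying (10) to the sums over $\xi$ and $\eta$ in (9) gives (8). ∎

## 4. A local limit and a global bound

By homogeneity, the α-specialized measure is unchanged if we take all $x_i=a$ and all $y_j=b$, since $ab=\alpha^2$. We do so from now on. Then

$$
f_h(z)=z^h\Big(\frac{z+a}{z-a}\Big)^m\Big(\frac{1-bz}{1+bz}\Big)^n ,
$$

and $g_h$ is obtained by exchanging $(m,a)$ with $(n,b)$. In particular $f_h(1)g_h(1)=1$.

Put $L=c_1n$ and $\varepsilon=1/(c_2n^{1/3})$. Equations (1) and (2) give

$$
m\phi_1(a)+n\phi_1(b)=L,\qquad m\phi_2(a)=n\phi_2(b),\qquad m\phi_3(a)+n\phi_3(b)=2\varepsilon^{-3}. \tag{11}
$$

These relations are symmetric under the exchange. So what we prove for $f_h$ also holds for $g_h$, with $a$ and $b$ exchanged. Eliminating $m$ from the first two relations gives

$$
\frac Ln=\frac{1-a^2}{1+a^2}\,\phi_2(b)+\phi_1(b)=\frac{4b(1-\alpha^4)}{(1+a^2)(1-b^2)^2}. \tag{12}
$$

**Lemma 2 (local limit).** *If $n\to\infty$ and $\varepsilon(h-L)\to s$, then $f_h(1-\varepsilon u)/f_h(1)\to e^{u^3/3-su}$, locally uniformly in $u\in\mathbb C$.*

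*Proof.* Near $\zeta=0$ we have $\log f_h(e^{-\zeta})=-h\zeta+m\phi_0(ae^\zeta)-n\phi_0(be^{-\zeta})$. By Taylor's formula and (11),

$$
\log\frac{f_h(e^{-\zeta})}{f_h(1)}=-(h-L)\zeta+\frac{\zeta^3}{3\varepsilon^3}+O(n|\zeta|^4).
$$

Take $\zeta=-\log(1-\varepsilon u)=\varepsilon u+O(\varepsilon^2)$, and note that $n\varepsilon^4\to0$. ∎

**Lemma 3 (global bound).** *Let $a<\rho<1$ and $h\ge\rho L$. At every point $z$ of the circle with diameter $[a^2/\rho,\ \rho]$,*

$$
|f_h(z)|\le f_h(\rho)\,\exp\Big(-\tfrac12(h-\rho L)\,|z-\rho|^2\Big).
$$

*Proof.* The circle has center $\gamma=(\rho+a^2/\rho)/2\in(a,1)$ and equation

$$
|z|^2+a^2=2\gamma\operatorname{Re}z .
$$

On it $|z\pm a|^2=2(\gamma\pm a)\operatorname{Re}z$, so $|z+a|/|z-a|$ is constant. Writing $T=|z|^2\le\rho^2$, we also have

$$
|1\pm bz|^2=A_\pm\pm B_\pm T,\qquad A_\pm=1\pm\frac{a^2b}{\gamma}>0,\qquad B_\pm=\frac b\gamma\pm b^2>0 .
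$$

So on the circle $|f_h|$ is a function of $T$ alone, and

$$
\frac{d\log|f_h|^2}{d\log T}=h-n\Big(\frac{B_+T}{A_++B_+T}+\frac{B_-T}{A_--B_-T}\Big).
$$

Both fractions have positive denominators and increase with $T$. Their sum is therefore at most its value at $z=\rho$, which is

$$
\frac{B_+\rho^2}{(1+b\rho)^2}+\frac{B_-\rho^2}{(1-b\rho)^2}
=\frac{4b\rho\,(1-\alpha^4)}{(1+a^2/\rho^2)(1-b^2\rho^2)^2}\le\frac{\rho L}{n}.
$$

The equality uses $B_\pm\rho^2=2b\rho/(1+a^2/\rho^2)\pm b^2\rho^2$ and $ab=\alpha^2$. The inequality follows from (12) and $\rho<1$.

Thus the derivative is at least $h-\rho L$. Integrating from $T$ to $\rho^2$ gives

$$
|f_h(z)|^2\le f_h(\rho)^2\,(T/\rho^2)^{h-\rho L}.
$$

The circle lies in the closed disc with diameter $[0,\rho]$, where $|z|^2+|z-\rho|^2\le\rho^2$. Hence $T/\rho^2\le1-|z-\rho|^2\le e^{-|z-\rho|^2}$, which proves the lemma. ∎

## 5. Proof of the theorem

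**Proposition 4.** *Fix $k\ge1$. If $n\to\infty$ and $\varepsilon(h_i-L)\to s_i\in\mathbb R$ for each $i$, then*

$$
M_k(h_1,\dots,h_k)\to I_k(s_1,\dots,s_k).
$$

*Proof.* Put $\rho=1-\varepsilon$, and take $n$ so large that $\rho>\max(a,b)$. In (8), let $C$ and $C'$ be the circles with diameters $[a^2/\rho,\rho]$ and $[b^2/\rho,\rho]$. They lie in $U$ and enclose $a$ and $b$, respectively.

Substitute $z_i=1-\varepsilon u_i$ and $w_i=1-\varepsilon v_i$. Since $f_h(1)g_h(1)=1$, we get

$$
M_k=\oint\varepsilon^kD(z,w)\prod_{i=1}^k\frac{\varepsilon}{1-z_iw_i}\cdot\frac{f_{h_i}(z_i)}{f_{h_i}(1)}\cdot\frac{g_{h_i}(w_i)}{g_{h_i}(1)}\,\frac{du_i\,dv_i}{(2\pi\mathrm i)^2}, \tag{13}
$$

where

$$
\varepsilon^kD(z,w)=2^{-k}\prod_{i<j}\frac{(u_j-u_i)(v_j-v_i)}{(z_j+z_i)(w_j+w_i)}\ \prod_{i,j}\frac{\varepsilon\,(1+z_iw_j)}{1-z_iw_j}. \tag{14}
$$

*The contours.* Each of the $2k$ new variables runs over a circle with leftmost point $1$ and with some radius $R\to\infty$. Parametrize it by arc length:

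$$
u(\theta)=1+R\,(1-e^{\mathrm i\theta/R}),\qquad|\theta|\le\pi R .
$$

Then $2|\theta|/\pi\le|u(\theta)-1|\le|\theta|$. For fixed $\theta$ we have $u(\theta)\to1-\mathrm i\theta$ and $u'(\theta)\to-\mathrm i$. Extending the integrand by zero, we regard (13) as an integral over $\mathbb R^{2k}$.

*Domination.* On the contours,

$$
|1-z_iw_j|\ge1-\rho^2\ge\varepsilon,\qquad|1+z_iw_j|\le2,\qquad|z_i+z_j|\ge2a^2,\qquad|w_i+w_j|\ge2b^2 .
$$

So $|\varepsilon/(1-z_iw_i)|\le1$, and (14) is bounded by a fixed polynomial in the $|u_i|$ and $|v_i|$. Next,

$$
\varepsilon^2(h_i-\rho L)=\varepsilon^3L+\varepsilon^2(h_i-L)\to c_1/c_2^3>0,
$$

and $f_{h_i}(\rho)/f_{h_i}(1)$ is bounded by Lemma 2. Since $|z_i-\rho|=\varepsilon|u_i-1|$, Lemma 3 gives constants $B,\delta>0$ such that, for all large $n$,

$$
\Big|\frac{f_{h_i}(z_i)}{f_{h_i}(1)}\Big|\le Be^{-\delta|u_i-1|^2},\qquad
\Big|\frac{g_{h_i}(w_i)}{g_{h_i}(1)}\Big|\le Be^{-\delta|v_i-1|^2}.
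$$

The integrand is therefore dominated on $\mathbb R^{2k}$ by a fixed polynomial times a Gaussian.

*The pointwise limit.* For fixed arc-length parameters, $z_i,w_j\to1$ and $\varepsilon/(1-z_iw_j)\to1/(u_i+v_j)$. The powers of $2$ in (14) cancel, because $-k-k(k-1)+k^2=0$. By Cauchy's determinant formula,

$$
\varepsilon^kD(z,w)\to\frac{\prod_{i<j}(u_j-u_i)(v_j-v_i)}{\prod_{i,j}(u_i+v_j)}=\det\Big[\frac1{u_i+v_j}\Big].
$$

Each limiting contour is $\Gamma$ traversed downward, and reversing all $2k$ of them changes nothing. By Lemma 2 and dominated convergence,

$$
M_k\to\int_{\Gamma^{2k}}\det\Big[\frac1{u_i+v_j}\Big]\prod_{i=1}^k e^{u_i^3/3+v_i^3/3}\,\frac{e^{-s_i(u_i+v_i)}}{u_i+v_i}\,\frac{du_i\,dv_i}{(2\pi\mathrm i)^2}.
$$

Now write

$$
\frac{e^{-s_i(u_i+v_i)}}{u_i+v_i}=\int_{s_i}^\infty e^{-t_i(u_i+v_i)}\,dt_i ,
$$

expand the determinant, and apply (5) to each term. The result is $I_k(s_1,\dots,s_k)$. Fubini's theorem applies because $\operatorname{Re}(u_i+v_j)=2$ and $|e^{u^3/3}|=e^{1/3-(\operatorname{Im}u)^2}$ on $\Gamma$. ∎

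**Proof of the Theorem.** Let $h=\lceil L+s/\varepsilon\rceil-1$, so that $\varepsilon(h-L)\to s$. Let $N_h$ be the number of parts of $\lambda$ that exceed $h$. For large $n$, the event in the theorem is exactly $\{N_h=0\}$. By Proposition 4, for each fixed $k\ge1$,

$$
\mathbb E\binom{N_h}{k}=\frac{M_k(h,\dots,h)}{k!}\to\frac{I_k(s,\dots,s)}{k!}.
$$

The Bonferroni inequalities state that, for every $J\ge0$,

$$
\sum_{k=0}^{2J+1}(-1)^k\,\mathbb E\binom{N_h}k\ \le\ \mathbb P(N_h=0)\ \le\ \sum_{k=0}^{2J}(-1)^k\,\mathbb E\binom{N_h}k .
$$

Let $n\to\infty$ and then $J\to\infty$. By (6), both bounds tend to $F_2(s)$. ∎

## 6. The other large parts

The same argument recovers Matsumoto's extension [M1, Theorem 4.6]. Let $\chi_1>\chi_2>\cdots$ be the Airy point process, that is, the determinantal process with kernel $K$. Put $\lambda_j=0$ for $j>\ell(\lambda)$.

**Corollary.** *For fixed $d$, the vector $\big((\lambda_j-c_1n)/(c_2n^{1/3})\big)_{j\le d}$ converges in law to $(\chi_j)_{j\le d}$.*

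*Proof.* Given $s_1,\dots,s_d$, put $h_j=\lfloor L+s_j/\varepsilon\rfloor$ and $\mathcal N_s=\#\{i:\chi_i>s\}$. A product of the variables $N_{h_j}$ counts tuples of parts, with repetitions allowed. Sorting the tuples by which entries coincide writes its expectation as a finite sum of quantities $M_k$. The corresponding moment of the $\mathcal N_{s_j}$ is the same sum of quantities $I_k$. So all joint moments converge, by Proposition 4.

By (7), each $\mathcal N_s$ has finite exponential moments. The method of moments therefore shows that the integer vector $(N_{h_j})_{j\le d}$ converges in law to $(\mathcal N_{s_j})_{j\le d}$. Finally, $\{\lambda_j\le h_j\}=\{N_{h_j}<j\}$ and $\{\chi_j\le s_j\}=\{\mathcal N_{s_j}<j\}$. ∎
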